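\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\varLambda}
\newcommand{\palm}{\dot{\mu}}
\newcommand{\Dr}{\mathcal{D}^{(m)}_r}
\newcommand{\CalV}{\mathcal{V}}
\newcommand{\chF}{{\boldsymbol 1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\un}{\mathsf{u}}

\begin{document}

\title[How much the diffraction can see]
{How much the diffraction can see:\\ Modulations, Correlations, and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\mu)$ be an ergodic system of uniformly discrete coloured point sets in $\Rd$. Deng and Moody embedded the $L^2$-space of its diffraction measure in $L^2(X,\mu)$, and proved that the full sequence of correlations determines $\mu$. We show that both statements take their strongest possible form after a generic, arbitrarily small, equivariant displacement of the points. The system is unchanged up to isomorphism, the diffraction has the maximal spectral type, and the embedding is onto whenever the spectrum is simple. Moreover, the $2$-point correlation alone determines the process, up to inversion, among all ergodic positive random measures.

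For Delone sets of finite local complexity the spectral statement survives, with thinning in place of displacement. The statement on correlations fails completely in positive entropy: for every $n$, every such ergodic process shares its correlations up to order $n$ with an ergodic process of entropy zero. As a by-product, the maximal spectral type of an ergodic automorphism of a non-atomic space is always realized by a characteristic function.
\end{abstract}
\maketitle

\section{Introduction}

A diffraction experiment on a solid records the statistics of pairs of atoms. The solid itself is modelled by an ergodic measure $\mu$ on a space $X$ of uniformly discrete point sets, and this measure holds the statistics of all finite patterns. How much is lost in passing from $\mu$ to its pairs?

Deng and Moody \cite{DM}, building on Dworkin \cite{Dworkin}, gave two general answers. First, the diffraction measure $\widehat\gamma$ comes with an equivariant isometry $\theta: L^2(\Rd,\widehat\gamma)\to L^2(X,\mu)$. It need not be onto, and, as van Enter and Mi\c{e}kisz \cite{vEM} had observed, the diffraction may miss parts of the dynamical spectrum. Second, $\mu$ is determined by the $n$-point correlations for all $n$ together. Their paper closes by asking whether finitely many can be enough.

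For pure point spectrum, Lenz and Moody \cite{LM} showed that $2n+1$ correlations suffice if every eigenvalue is a sum of $n$ Bragg positions. Three suffice for regular model sets with real internal space \cite{DM2}. For general spectrum, Baake, Lenz and van Enter \cite{BLE} recovered the maximal spectral type of a system of finite local complexity from the diffraction of countably many factors. A single factor is enough if one allows continuously varying weights, by the theorems of Alexeyev \cite{Al} and Fr\c{a}czek \cite{Fr}. Recently Bj\"orklund \cite{Bj1,Bj2} has varied the point process model of a fixed action so as to suppress the diffraction near the origin. On the negative side, coin tossing and the Rudin--Shapiro sequence have the same diffraction \cite{HB,BG}.

We first show that in the setting of \cite{DM} the loss of information is exceptional. Move each point slightly, by an amount depending continuously on its surroundings. For a generic such modulation the system stays the same up to isomorphism, but its diffraction acquires the maximal spectral type, and $\theta$ becomes unitary if the spectrum is simple. In addition, the diffraction alone now determines the process up to inversion (Thm.~\ref{main}). There is no assumption on the spectrum or the entropy, the weights of different colours may coincide, and the competing structure may be any ergodic positive random measure. Nothing more can be asked, since the image of $\theta$ is always cyclic and inversion never changes $\gamma$.

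A modulation usually destroys finite local complexity, so it is natural to ask what can be done without destroying it. The spectral statement survives: a generic equivariant \emph{subset} of the points, with unit weights, has diffraction of maximal type (Thm.~\ref{thinning}). The same proof shows that the maximal spectral type of an ergodic automorphism is realized by a characteristic function, a question listed as open in \cite[\S3]{KL}.

The statement on correlations does not survive. For every $n$, every ergodic Delone process of finite local complexity has the same correlations up to order $n$ as an ergodic process of entropy zero (Thm.~\ref{entropy}). So in this class the question of Deng and Moody has a negative answer for \emph{every} process of positive entropy. The coincidence between coin tossing and Rudin--Shapiro is thus an instance of a general rule, which holds at all orders.

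Section~\ref{setting} fixes the notation. The three theorems are proved in Sections~\ref{modulated}, \ref{thinned} and \ref{higher}, of which the last can be read independently of the other two. We end with some examples and with the case that remains open.

\section{Point processes, moments, and diffraction}\label{setting}

We use the maximum norm $|\cdot|$ on $\Rd$ and put $\E=\Rd\times\{1,\dots,m\}$, the second coordinate being the colour. Let $\Dr$ be the compact space of subsets of $\E$ whose points have positions at mutual distance at least $r$, with the local topology. We write $x\in\gL$ if the position $x\in\Rd$ is occupied.

A {\bf process} is a translation invariant probability measure $\mu$ on some $\Dr$, and $X$ denotes its support. When we speak of an ergodic process, we assume that its sets are non-empty. The {\bf Palm measure} $\palm$ is the finite measure on the compact set $X_0=\{\gL\in X:0\in\gL\}$ given by the Campbell formula
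\begin{equation}\label{campbell}
\int_X\sum_{x\in\gL}F(x,\gL-x)\,d\mu(\gL)=\int_{X_0}\int_{\Rd}F(x,\gL)\,dx\,d\palm(\gL).
\end{equation}
A Borel set $A\subset X_0$ is $\palm$-null if and only if the union of its translates is $\mu$-null. Hence, if $\mu$ is ergodic and $\palm(A)>0$, almost every $\gL$ has a point $x$ with $\gL-x\in A$.

For $f$ on $\E$ put $N_f(\gL)=\sum_{p\in\gL}f(p)$. We write $\mu\sim_n\nu$ if
\[
\mu(N_{f_1}\cdots N_{f_j})=\nu(N_{f_1}\cdots N_{f_j})\qquad\text{for all } j\le n \text{ and } f_i\in C_c(\E).
\]
For ergodic processes this says that the correlations up to order $n$ agree colour by colour, and so for every weighting \cite[\S7]{DM}. If it holds for all $n$ then $\mu=\nu$, by the Stone--Weierstrass theorem.

The {\bf autocorrelation} $\gamma$ of a stationary positive random measure $\xi$ on $\Rd$ is its reduced second moment:
\[
\Ex\iint f(x,y-x)\,\xi(dx)\,\xi(dy)=\iint f(x,z)\,dx\,\gamma(dz).
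\]
Its Fourier transform $\widehat\gamma$ is the {\bf diffraction}. The {\bf inversion} of $\xi$ is its image under $x\mapsto-x$.

A system of weights $w=(w_1,\dots,w_m)$ turns $\gL$ into a measure $\gl^w$ on $\Rd$, with mass $w_i$ at the points of colour $i$. For ergodic $\mu$, the embedding theorem \cite[Thm.~3]{DM} says that $\widehat f\mapsto\gl^w(f)$, for rapidly decreasing $f$, extends to an isometry
\[
\theta:L^2(\Rd,\widehat\gamma)\longrightarrow L^2(X,\mu).
\]
It carries multiplication by $e^{-2\pi i t\cdot k}$ to the operator $T_tF(\gL)=F(\gL-t)$.

Fix the Gaussian $g(x)=e^{-\pi x\cdot x}$, so that $\widehat g=g$. The image of $\theta$ is the cyclic subspace generated by $\theta(g)$, whose spectral measure $g^2\widehat\gamma$ is equivalent to $\widehat\gamma$. Let $\sigma$ be a probability measure of the maximal spectral type of $T$. Then $\widehat\gamma\ll\sigma$, and
\begin{equation}\label{onto}
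\theta\text{ is onto}\iff \widehat\gamma \text{ is equivalent to } \sigma\text{ and $T$ has simple spectrum}.
\end{equation}

The spectral theorem gives an isometry $F\mapsto\widetilde F$ of $L^2(X,\mu)$ into $L^2(\Rd,\sigma;\ell^2)$ with $\widetilde{T_tF}(k)=e^{-2\pi it\cdot k}\widetilde F(k)$. Put
\[
Z_\sigma(F)=\sigma\{k:\widetilde F(k)=0\}.
\]
Then $F$ has maximal spectral type exactly when $Z_\sigma(F)=0$. The function $Z_\sigma$ is upper semicontinuous on $L^2(X,\mu)$, as one sees by passing to almost everywhere convergent subsequences.

\section{Modulated point sets}\label{modulated}

Let $\mu$ be an ergodic process on $\Dr$ and let all weights be positive. For $\gL\in X_0$ let $w(\gL)$ be the weight of the point at $0$. A {\bf modulation} is an element of the Baire space
\[
\CalV=\{\phi\in C(X_0,\Rd):\|\phi\|_\infty<r/4\}.
\]
It moves each $x\in\gL$ to $x+\phi(\gL-x)$; these are the deformations of Baake and Lenz \cite{BL}. The result is again a uniformly discrete ergodic process, with weighted measures
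\[
\gl_\phi=\sum_{x\in\gL}w(\gL-x)\,\delta_{x+\phi(\gL-x)} .
\]
Let $\gamma_\phi$ be its autocorrelation, and $\theta_\phi$ its embedding, regarded as a map into $L^2(X,\mu)$.

\begin{theorem}\label{main}
For every $\phi$ in a dense $G_\delta$ subset of $\CalV$ the following hold.
\begin{itemize}
\item[(i)] The map $\gL\mapsto\gl_\phi$ is one-to-one on an invariant set of full measure, and so is an isomorphism of dynamical systems.
\item[(ii)] The diffraction $\widehat{\gamma_\phi}$ has the maximal spectral type of $(X,\mu)$. The embedding $\theta_\phi$ is onto if and only if $(X,\mu)$ has simple spectrum.
\item[(iii)] If an ergodic stationary positive random measure $\xi$ on $\Rd$ has autocorrelation $\gamma_\phi$, then $\xi$ or its inversion has the law of $\gl_\phi$.
\end{itemize}
\end{theorem}

\begin{remark}
Ergodicity is needed in (iii), since multiplying $\gl_\phi$ by an independent positive random constant of mean square $1$ does not change $\gamma_\phi$. The model for (iii) is the classical fact that a generic finite set is determined by its differences, or even by its distances \cite{BK}.
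\end{remark}

The theorem is the combination of Props.~\ref{generic}, \ref{reconstruct} and \ref{fullType} below.

\subsection{Independent modulations}

By ergodicity the group of periods of $\gL$ is almost surely a fixed discrete group $\Pi$, possibly $\{0\}$. An {\bf edge} is a pair $e=(\gL,x)$ with $\gL\in X_0$ and $x\in\gL$. It has length $|x|$, tail $e^-=\gL$ and head $e^+=\gL-x$, and it is a {\bf loop} if $e^+=e^-$. Put
\[
d_\phi(e)=x+\phi(e^+)-\phi(e^-),\qquad \partial e=[e^+]-[e^-],
\]
the latter in the free abelian group on $X_0$. By \eqref{campbell},
\begin{equation}\label{gammaPhi}
\gamma_\phi=\int_{X_0}\sum_{e:\,e^-=\gL}w(e^-)\,w(e^+)\,\delta_{d_\phi(e)}\;d\palm(\gL).
\end{equation}

Call $\phi$ {\bf independent} if there is a Borel set $Y\subset X_0$ of full measure with the following properties. Its members have period group $\Pi$, every edge with tail in $Y$ has its head in $Y$, and for any three such edges
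\begin{equation}\label{indep}
d_\phi(e_1)+d_\phi(e_2)+d_\phi(e_3)=0\quad\Longrightarrow\quad \partial e_1+\partial e_2+\partial e_3=0 .
\end{equation}

\begin{prop}\label{generic}
The independent modulations contain a dense $G_\delta$ subset of $\CalV$.
\end{prop}

{\sc Proof:} We use the kind of category argument that produces independent sets in harmonic analysis. Let $f\in C(X_0,\RR)$ and $j\ge1$. Let $U_{f,j}$ consist of those $\phi$ for which there is a compact $B\subset X_0$, with $\palm(X_0\setminus B)<2^{-j}$, such that $\sum_i d_\phi(e_i)\neq0$ whenever $e_1,e_2,e_3$ have length at most $j$, have their ends in $B$, and satisfy
\begin{equation}\label{separated}
\Big|\sum_{i=1}^3\big(f(e_i^+)-f(e_i^-)\big)\Big|\ge1 .
\end{equation}
These triples form a compact set, so $U_{f,j}$ is open.

To see that it is dense, fix $\phi\in\CalV$ and a small $\epsilon>0$. Being translates of one another is a countable equivalence relation on $X_0$. Since $\Rd$ is amenable, this relation is, off a null set, an increasing union of Borel equivalence relations with finite classes \cite{CFW}; see also \cite[Thm.~1.16]{JKL}. Choose one of them so far out that, for $\gL$ in a set $A$ with $\palm(X_0\setminus A)<2^{-j}$, all edges of length at most $j$ with tail $\gL$ stay in the class of $\gL$. We may assume that the members of $A$ have period group $\Pi$.

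Select a representative of each class, and write the representative of the class of $\gL$ as $\gL+y(\gL)$, with $y$ Borel. For an edge $e=(\gL,x)$ of length at most $j$ with $\gL\in A$, we have $x\equiv y(e^+)-y(e^-)$ modulo $\Pi$. Choose a Borel function $\psi_0$ within $\epsilon$ of $\phi$ such that $y+\psi_0$ takes values in $\QQ^d$. For these edges $d_{\psi_0}(e)$ then lies in the countable group $\Pi+\QQ^d$.

Next partition $X_0$ into Borel sets $P_1,\dots,P_l$, on each of which $f$ varies by less than $1/3$. Choose vectors $\tau_1,\dots,\tau_l$ of norm less than $\epsilon$ with no non-trivial integer combination in $\Pi+\QQ^d$. Put $\psi=\psi_0+\tau_i$ on $P_i$. Suppose that three edges as above have $\sum d_\psi(e_i)=0$. Then each part of the partition contains as many of their heads as of their tails, so \eqref{separated} fails.

By the theorems of Lusin and Tietze, there is a continuous function within $2\epsilon$ of $\phi$ that equals $\psi$ on a compact $B\subset A$ with $\palm(X_0\setminus B)<2^{-j}$. This function lies in $U_{f,j}$.

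Finally, let $\phi$ belong to $U_{f,j}$, with compact set $B_{f,j}$, for all $j$ and all $f$ in a countable dense subset of $C(X_0,\RR)$. By the Borel--Cantelli lemma, almost every $\gL$ lies, for each $f$, in all but finitely many $B_{f,j}$. Discard the exceptional $\gL$, those whose period group is not $\Pi$, and all their translates, and call the remainder $Y$. If $\sum\partial e_i\ne0$, then \eqref{separated} holds for one of our $f$. Taking $j$ large gives \eqref{indep}. \qed

\subsection{Reconstruction from the autocorrelation}

\begin{prop}\label{reconstruct}
Every independent modulation satisfies {\rm (i)} and {\rm (iii)} of Thm.~\ref{main}.
\end{prop}

{\sc Proof:} Only edges with ends in $Y$ will be used. Reversing an edge changes the signs of $d_\phi$ and $\partial$, and the edge $(\gL,0)$ has both equal to $0$. So by \eqref{indep}, $\partial e$ depends only on $z=d_\phi(e)$, and we write it as $\partial z$. On the set $E$ of values of $d_\phi$ we have $\partial(z+z')=\partial z+\partial z'$ whenever $z,z',z+z'\in E$. Also $\partial z=0$ exactly when $z\in\Pi$.

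It follows that $d_\phi$ is one-to-one on the edges that are not loops. Thus $E$ is a Borel set carrying $\gamma_\phi$, and each $z\in E\setminus\Pi$ has a head and a tail, which are Borel functions of $z$. Now let $\xi$ be as in (iii), with support $\Gamma$.

\smallskip
\emph{Step 1: the support.} Since $\gamma_\phi$ vanishes on $\{0<|z|<r/2\}$, the set $\Gamma$ is almost surely uniformly discrete. Hence $\xi$ is atomic and $\Gamma-\Gamma\subset E$. For $t\in\Pi$, the random measure $\sum_x(\xi\{x+t\}-\xi\{x\})^2\delta_x$ has intensity $2\gamma_\phi\{0\}-2\gamma_\phi\{t\}=0$. So $\xi$ is $\Pi$-periodic.

If $\gamma_\phi$ is carried by $\Pi$, then $\gL$ and $\Gamma$ are single cosets of $\Pi$, which must be a lattice. Both random measures are then uniformly shifted Dirac combs, with a constant weight that is fixed by $\gamma_\phi\{0\}$, and (i) and (iii) are clear. Otherwise, by ergodicity, $\gL$ and $\Gamma$ almost surely meet at least two cosets. We assume this from now on.

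\smallskip
\emph{Step 2: orientation.} Fix $x_0\in\Gamma$. The non-zero elements among the $\partial(y-x_0)$, $y\in\Gamma$, have the form $[a]-[b]$. The difference of two distinct ones is some $\partial(y-y')$ and so has this form too. Hence any two of them share their head or their tail. This forces all of them to share the tail, or all of them to share the head, as in Whitney's argument for line graphs.

In the first case there is a map $p:\Gamma\to Y$ with
\begin{equation}\label{oriented}
\partial(y-x)=[p(y)]-[p(x)]\qquad(x,y\in\Gamma).
\end{equation}
In the second case the same is true of $-\Gamma$. Property \eqref{oriented} is translation invariant, so after inverting $\xi$ if necessary we may assume that it holds almost surely. The map $p$ is determined by $\Gamma$, since $p(x)$ is the tail of $y-x$ for any $y\in\Gamma\setminus(x+\Pi)$.

\smallskip
\emph{Step 3: the underlying point set.} Define $\Psi(\xi)\in X$ as the translate
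\[
\Psi(\xi)=p(x)+x-\phi(p(x)).
\]
This does not depend on $x\in\Gamma$. Indeed, for $y\in\Gamma$ there is $v\in p(x)$ with $p(y)=p(x)-v$ and $y-x=v+\phi(p(y))-\phi(p(x))$. The map $\Psi$ is Borel and equivariant, and $\Gamma$ is contained in the modulated version of $\Psi(\xi)$. The measure $\gl_\phi$ itself satisfies \eqref{oriented}, and $\Psi(\gl_\phi)=\gL$. This proves (i).

Let $A\subset X$ be an invariant Borel set with $\mu(A)=0$. By \eqref{gammaPhi}, the $z\in E\setminus\Pi$ with tail in $A$ form a $\gamma_\phi$-null set. So almost surely $\Psi(\xi)\notin A$. Distinct ergodic measures are separated by an invariant set, and therefore $\Psi(\xi)$ has law $\mu$.

\smallskip
\emph{Step 4: the masses.} With $\gL=\Psi(\xi)$ we can write
\[
\xi=\sum_{x\in\gL}u(x)\,w(\gL-x)\,\delta_{x+\phi(\gL-x)},
\]
where $u\ge0$ is $\Pi$-periodic. The Palm measure of the marked process $(\gL,u)$ projects to $\palm$. Let $\Ex_\gL$ be its conditional expectation given $\gL\in X_0$, and put $q(\gL)=\Ex_\gL\, u(0)^2$. By stationarity $\Ex_\gL\, u(x)^2=q(\gL-x)$.

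The autocorrelation of $\xi$ is given by \eqref{gammaPhi} with the additional factor $\Ex_\gL[u(0)u(x)]$. As $d_\phi$ is one-to-one off the loops, we obtain for almost every $\gL$
\begin{equation}\label{masses}
\Ex_\gL[u(0)u(x)]=1\quad(x\in\gL\setminus\Pi),\qquad\text{and}\qquad\int w^2q\,d\palm=\int w^2\,d\palm .
\end{equation}
By the Cauchy--Schwarz inequality, $q(e^-)q(e^+)\ge1$ on almost every edge that is not a loop.

Suppose that $\palm$ has no atoms. If $\{q<1\}$ had positive measure, we could split it into two parts of positive measure, and ergodicity would provide edges from one to the other. So $q\ge1$, and then $q=1$ by \eqref{masses}. This gives $\Ex_\gL(u(0)-u(x))^2=0$. Thus $u$ is constant on each configuration, and by ergodicity $u=1$.

If $\palm$ has an atom, then $\mu$ lives on a single orbit, $\Pi$ is a lattice, and $\gL$ consists of $l\ge2$ cosets. By ergodicity $u$ takes non-random values $u_1,\dots,u_l$ on them, and $u_iu_j=1$ for $i\ne j$. If $l\ge3$, then $u=1$. If $l=2$, then \eqref{masses} fixes the product of the two masses and the sum of their squares. The masses are therefore those of $\gl_\phi$, possibly interchanged, and the interchange is effected by an inversion. \qed

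\subsection{The image of $\theta_\phi$}

For Borel $\phi:X_0\to\Rd$ bounded by $r$, and Borel $P\subset X_0$, put
\[
G_{\phi,P}(\gL)=\sum_{x\in\gL}\chF_P(\gL-x)\,w(\gL-x)\,g\big(x+\phi(\gL-x)\big),\qquad G_\phi=G_{\phi,X_0}.
\]
For $\phi\in\CalV$ we have $G_\phi=\theta_\phi(g)$. These functions are uniformly bounded and additive in $P$, and \eqref{campbell} gives
\begin{equation}\label{continuity}
\|G_{\phi,P}-G_{\phi',P'}\|_2^2\le C\Big(\int|\phi-\phi'|\,d\palm+\palm(P\bigtriangleup P')\Big).
\end{equation}

\begin{lemma}\label{total}
Fix $\phi$, a Borel set $A\subset X_0$ with $\palm(A)>0$, and $\epsilon>0$. There is a finite Borel partition $P_1,\dots,P_l$ of $A$ such that, for all $k$ outside a set of $\sigma$-measure less than $\epsilon$, at least one of the vectors $\widetilde G_{\phi,P_i}(k)$ is non-zero.
\end{lemma}

{\sc Proof:} Let $P$ range over a countable algebra that generates the Borel subsets of $A$. By additivity it is enough to show that the set of common zeros of the $\widetilde G_{\phi,P}$ is $\sigma$-null.

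If it is not, there is $F\ne0$ with $\widetilde F$ vanishing outside this set. Then for all $P$ and $t$,
\[
0=(T_tG_{\phi,P},F)=\int_Pw(\gL)\int_{\Rd}g(x-t+\phi(\gL))\,\overline{F(\gL+x)}\,dx\,d\palm(\gL).
\]
So for almost every $\gL\in A$ the inner integral vanishes for all rational $t$. By \eqref{campbell}, the function $(1+|x|)^{-d-1}F(\gL+x)$ is integrable in $x$ for almost every $\gL$. Thus $x\mapsto F(\gL+x)$ is tempered, and its convolution with $g$ vanishes identically. Since $\widehat g$ has no zeros, $F(\gL+x)=0$ for almost all $(\gL,x)\in A\times\Rd$.

Almost every member of $X$ has a translate in $A$, so \eqref{campbell} now gives $F=0$, a contradiction. \qed

\begin{prop}\label{fullType}
The $\phi\in\CalV$ that satisfy {\rm (ii)} of Thm.~\ref{main} contain a dense $G_\delta$ subset of $\CalV$.
\end{prop}

{\sc Proof:} By \eqref{onto}, it suffices to show that for each $\epsilon>0$ the set of $\phi$ with $Z_\sigma(G_\phi)<\epsilon$ is open and dense. It is open by \eqref{continuity}. For density we follow Alexeyev \cite{Al} in introducing an analytic parameter.

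Given $\phi$, take the partition of Lemma~\ref{total} for $A=X_0$. For small vectors $\tau_i$ put $\psi=\phi+\tau_i$ on $P_i$. Then $G_\psi=\sum_iT_{-\tau_i}G_{\phi,P_i}$, so that
\[
\widetilde G_\psi(k)=\sum_ie^{2\pi i\,\tau_i\cdot k}\,\widetilde G_{\phi,P_i}(k).
\]
If $k\ne0$ lies outside the exceptional set, this is an analytic function of $(\tau_1,\dots,\tau_l)$ that does not vanish identically. Also $\widetilde G_\psi(0)\neq0$, because $\mu(G_\psi)>0$. By Fubini's theorem, $Z_\sigma(G_\psi)<\epsilon$ for almost all choices of the $\tau_i$.

Fix such a choice. There are continuous functions within $\max|\tau_i|$ of $\phi$ that equal $\psi$ off sets of arbitrarily small measure. By \eqref{continuity} and upper semicontinuity, one of them satisfies the same inequality. \qed

\section{Thinning, and when finitely many correlations suffice}\label{thinned}

We begin with a criterion that needs no assumption on the spectral type. Its proof is a flat extension argument, in the spirit of Curto and Fialkow \cite{CF}.

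\begin{prop}\label{flat}
Suppose that the products $N_{f_1}\cdots N_{f_j}$, $1\le j\le n$, span a dense subspace of $L^2(X,\mu)$. Then $\mu$ is the only process $\nu$ with $\nu\sim_{2n+1}\mu$. In particular, for one colour, the $2$- and $3$-point correlations determine $\mu$ whenever $\theta$ is onto.
\end{prop}

{\sc Proof:} The second moment shows that $\nu$ also lives on $\Dr$. By a monomial of degree $j\ge1$ we mean a product $N_{A_1}\cdots N_{A_j}$, where $N_A=N_{\chF_A}$ and the positions in each Borel set $A_i\subset\E$ have diameter less than $r$. Monomials take only the values $0$ and $1$, and those of degree at most $n$ span a dense subspace of $L^2(\mu)$. Since $\nu\sim_{2n}\mu$, there is an isometry $V:L^2(\mu)\to L^2(\nu)$ that sends each of these to itself.

Let $F$ be a monomial of degree $n+1$. Its inner products with the monomials of degree at most $n$ are the same for $\mu$ and for $\nu$. So $VF$ is the orthogonal projection of $F\in L^2(\nu)$ to the image of $V$. But
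\[
\|VF\|^2=\mu(F^2)=\mu(F)=\nu(F)=\nu(F^2),
\]
whence $VF=F$.

Thus $V(N_AF)=N_AVF$ for all monomials $F$ of degree at most $n$, and by density for all $F\in L^2(\mu)$. By induction $V$ fixes every monomial $F$, and taking norms gives $\mu(F)=\nu(F)$. So all moments agree. \qed

\begin{remark}
If the spectrum is pure point and every eigenvalue is a sum of $n$ Bragg positions, then the eigenfunctions are limits of products of $n$ counting functions. So Prop.~\ref{flat} contains the bound of Lenz and Moody \cite{LM}.
\end{remark}

For Borel $P\subset X_0$, the {\bf thinning} $\gL_P=\{x\in\gL:\gL-x\in P\}$ is an uncoloured subset of $\gL$, to which we give unit weights. Modulo null sets, the sets $P$ form a complete metric space under $\palm(P\bigtriangleup P')$. We exclude crystals, that is, the case in which $\palm$ has an atom.

\begin{theorem}\label{thinning}
Let $\mu$ be an ergodic process that is not a crystal. For every $P$ in a dense $G_\delta$ set, the diffraction of $\gL_P$ has the maximal spectral type of $(X,\mu)$. If the spectrum is simple, then for these $P$ the embedding of $\gL_P$ is onto $L^2(X,\mu)$, the map $\gL\mapsto\gL_P$ is an isomorphism, and the law of $\gL_P$ is determined by its $2$- and $3$-point correlations.
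\end{theorem}

{\sc Proof:} Write $G_P=G_{0,P}$, with all weights equal to $1$. For $\epsilon>0$ the set of $P$ with $Z_\sigma(G_P)<\epsilon$ is open by \eqref{continuity}. We show that it is dense.

Let $P$ be given and let $l>4/\epsilon^2$. Choose disjoint sets $A_1,\dots,A_l$ of positive measure whose union $A$ has arbitrarily small measure. Partition each $A_i$ by Lemma~\ref{total}, with an exceptional set of measure less than $\epsilon/2l$. Form $P'$ by adding to $P\setminus A$ each of the resulting pieces, independently, with probability $1/2$.

Outside a set of $k$ of measure less than $\epsilon/2$, the vector $\widetilde G_{P'}(k)$ is a fixed vector plus a random subsum of vectors of which at least $l$ are non-zero. Erd\H{o}s \cite{Er} showed that a random subsum of $l$ non-zero reals takes any given value with probability at most $2^{-l}\binom{l}{\lfloor l/2\rfloor}\le l^{-1/2}$. Apply a real linear functional that kills none of our $l$ vectors, and condition on the other pieces. This shows that $\widetilde G_{P'}(k)=0$ with probability less than $\epsilon/2$. The expectation of $Z_\sigma(G_{P'})$ is therefore less than $\epsilon$, which proves density.

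If the spectrum is simple, a vector of maximal type is cyclic, so the embedding is onto. Its image consists of functions of $\gL_P$, and hence $\gL_P$ generates the whole system. The last assertion is Prop.~\ref{flat}. \qed

\begin{coro}\label{indicator}
Let $S$ be an ergodic automorphism of a non-atomic standard probability space. For a generic measurable set $P$, the function $\chF_P$ has the maximal spectral type of $S$.
\end{coro}

{\sc Proof:} Repeat the last proof with $\chF_P$ in place of $G_P$. Lemma~\ref{total} remains true, because a function orthogonal to $\chF_P\circ S^j$ for all $P\subset A$ and $j\in\ZZ$ vanishes on $\bigcup_jS^jA$. \qed

\section{Higher correlations and entropy}\label{higher}

We now impose finite local complexity, in the following form.
\begin{itemize}
\item[(PD)] There are a set $D\subset\Rd$ and an exponent $a$, with $\operatorname{card}\{z\in D:|z|\le R\}=O(R^a)$ as $R\to\infty$, such that almost surely all differences of positions of $\gL$ lie in $D$.
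\end{itemize}
This holds on the hull of any Delone set of finite local complexity, since a difference of length at most $R$ is then a sum of $O(R)$ terms from a fixed finite set. It passes to subsets, and so it also holds for all subsets of a lattice. The {\bf entropy} $h(\nu)$ of a process is the Kolmogorov--Sinai entropy of its translations by $\ZZ^d$.

\begin{theorem}\label{entropy}
Let $\mu$ be an ergodic $m$-coloured process satisfying {\rm (PD)}. For every $n\ge2$ there is an ergodic process $\nu$, satisfying {\rm (PD)} with the same $D$, such that
\[
\nu\sim_n\mu\qquad\text{and}\qquad h(\nu)=0 .
\]
In particular, if $h(\mu)>0$, then no finite set of correlations determines $\mu$.
\end{theorem}

Applied to colourings of $\ZZ^d$, this gives the following.

\begin{coro}\label{lattice}
For every $n$, every ergodic finite-valued random field on $\ZZ^d$ has the same $n$-dimensional marginals as an ergodic field of entropy zero.
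\end{coro}

The idea of the proof is to compress the contents of large blocks into nearly independent bits, and then to bias products of $n+1$ of these bits without changing the joint law of any $n$ blocks. This lowers the entropy by a fixed proportion. Since the bits are only nearly independent, the difficulty is to keep the marginals \emph{exactly}. We deal with this first.

\subsection{A finite lemma}

Let $K\ge2$ and $\alpha=2^{-K-2}$. Let $\Omega=\Omega_1\times\dots\times\Omega_K$, where $\Omega_j=\{\pm1\}^{b_j}$ with $b_j\ge b$, and put
\[
\Phi(x)=\sum_{s=1}^bx_{1,s}\,x_{2,s}\cdots x_{K,s}.
\]
Let $\un$ be the uniform measure on $\Omega$. For a probability measure $p$ put $\Delta(p)=\log\operatorname{card}\Omega-H(p)$, where $H$ is Shannon entropy with natural logarithms. The Gibbs inequality states that
\begin{equation}\label{gibbs}
p(f)\le\Delta(p)+\log\un(e^f).
\end{equation}
Since $\un(e^{\beta\Phi})=(\cosh\beta)^b$, it implies
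\begin{equation}\label{gibbs2}
\beta\,p(\Phi)\le\Delta(p)+\beta^2b/2\qquad(\beta\in\RR).
\end{equation}

\begin{lemma}\label{bias}
For every probability measure $p$ on $\Omega$ there is a probability measure $p'$, with the same marginal as $p$ on every $K-1$ of the factors, such that
\[
p'(\Phi)\ge\alpha b-\Delta(p)/\alpha .
\]
\end{lemma}

{\sc Proof:} We use linear programming duality, as is customary for limited independence \cite{Baz}. The maximum of $p'(\Phi)$ under the marginal constraints equals $p(q)$ for some real function $q=q_1+\dots+q_K\ge\Phi$, where $q_j$ does not depend on the $j$th factor. Consider the entire function
\[
F(\zeta)=\un\big(e^{-\zeta(q-\Phi)}\big).
\]
It is bounded on the half-plane $\operatorname{Re}\zeta\ge0$.

For real $t$, the factor $e^{-itq_j}$ has modulus one and does not depend on $x_j$. One application of the Cauchy--Schwarz inequality for each $j$ removes these factors; this is the discrepancy bound of Babai, Nisan and Szegedy \cite{BNS}. With $x,x'$ independent and uniform, it gives
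\[
|F(it)|^{2^K}\le\Ex\exp\Big(it\sum_{s=1}^b\prod_{j=1}^K(x_{j,s}-x'_{j,s})\Big)
=\big(1-2^{-K}(1-\cos2^Kt)\big)^b .
\]
Hence $|F(it)|\le\exp(-4^{-K}b\,(1-\cos2^Kt))$.

The entire function
\[
F(\zeta)\exp\big(4^{-K}b\,(1-e^{-2^K\zeta})\big)
\]
is therefore bounded on the half-plane, and has modulus at most $1$ on its boundary. By the Phragm\'en--Lindel\"of principle, it has modulus at most $1$ throughout. At $\zeta=2^{-K}$ we obtain $F(2^{-K})\le\exp(-4^{-K}b/2)$.

Now \eqref{gibbs}, with $f=-2^{-K}(q-\Phi)$, gives $p(q-\Phi)\ge2\alpha b-\Delta(p)/4\alpha$. Also \eqref{gibbs2}, with $\beta=-2\alpha$, gives $p(\Phi)\ge-\alpha b-\Delta(p)/2\alpha$. Adding the two completes the proof. \qed

\subsection{The entropy of patches}

Fix $D\ni0$, and let $X_D$ be the compact set of all $\gL\in\Dr$ with differences in $D$. The {\bf anchor} of a non-empty finite set is its lexicographically first point. Its {\bf shape} is its translate with anchor at $0$, and the empty set is its own shape.

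Put $Q_M=[0,M)^d$ and call its translates by $M\ZZ^d$ {\bf blocks}. The {\bf frame} of $\gL$ in a cubical array of blocks records which blocks are empty and, up to a common translation, the positions of the anchors of the others. The frame and the shapes in the blocks determine the shape of $\gL$ in the array.

\begin{lemma}\label{frames}
There are constants $\kappa,c$ such that, for all integers $M\ge2$ and $J\ge1$, the members of $X_D$ have at most $M^{\kappa J^d}$ frames in an array of $J^d$ blocks, and at most $e^{cM^d}$ shapes in one block.
\end{lemma}

{\sc Proof:} Allow any real $M\ge\min(r,1)$ for the moment, and order the blocks so that consecutive ones are adjacent. If two successive non-empty blocks are $i$ steps apart, their anchors differ by an element of $D$ of norm at most $2^iM$. This leaves at most $C(2^iM)^a$ choices. The numbers $i$ add up to at most $J^d$, and there are $2^{J^d}$ choices for the set of empty blocks. So there are at most $(C'M^a)^{J^d}$ frames, which gives the first bound. For the second, cover $Q_M$ by blocks of side $r$, each of which holds at most one point. \qed

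\smallskip

For a probability measure $\nu$ on $X_D$, let $H_M(\nu)$ be the entropy of the shape of $\gL\cap Q_M$. For a process $\nu$ on $X_D$ put
\[
h_M(\nu)=M^{-d}\big(H_M(\nu)+\kappa\log M\big),\qquad \hh(\nu)=\inf_{M\ge2}h_M(\nu).
\]
By Lemma~\ref{frames}, $H_{JM}(\nu)\le(JM)^dh_M(\nu)$. Hence $\limsup_Jh_{JM}(\nu)\le h_M(\nu)$, and the infimum is approached along arbitrarily large $M$.

\begin{lemma}\label{KS}
$h(\nu)\le\hh(\nu)$.
\end{lemma}

{\sc Proof:} Let $\mathcal P_j$ be the finite partition of $X_D$ that records the colours present in each dyadic subcube of $Q_1$ of side $2^{-j}$. These partitions increase, and together with their $\ZZ^d$-translates they generate. So $h(\nu)=\sup_jh(\nu,\mathcal P_j)$.

Fix the shape of $\gL\cap Q_M$ and let its anchor move. The $\mathcal P_j$-name of $\gL$ over $Q_M$ changes only when one of $O(M^d)$ points crosses one of $O(2^jM)$ coordinate hyperplanes. So each shape allows only polynomially many names in $M$, and $h(\nu,\mathcal P_j)\le\liminf_M M^{-d}H_M(\nu)\le\hh(\nu)$. \qed

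\subsection{Lowering the entropy}

\begin{prop}\label{lower}
Let $n\ge2$, $K=n+1$ and $\alpha=2^{-K-2}$. For every process $\nu$ on $X_D$ there is a process $\nu'\sim_n\nu$ on $X_D$ with
\[
\hh(\nu')\le\big(1-\alpha^2/4K\big)\,\hh(\nu).
\]
\end{prop}

{\sc Proof:} We may assume that $\hh=\hh(\nu)>0$. Fix a small $\eta>0$.

\smallskip
\emph{Step 1: coding.} List the shapes in $Q_M$ by decreasing probability. Code the $i$th by the binary expansion of $i$ without its leading digit, written as a word in $\pm1$. The greatest length $\ell^*$ of a word is $O(M^d)$, by Lemma~\ref{frames}. Choose $M$, and then an integer $R$, such that with $L=RM$
\[
h_M(\nu)\le\hh+\eta,\qquad \kappa\log M+\log(\ell^*+1)\le\eta M^d,\qquad \ell^*\le\eta L^d .
\]
The $i$th shape has probability at most $1/i$, and its word has length $\lfloor\log_2i\rfloor$. So the mean length $\bar\ell$ satisfies $\bar\ell\log2\le H_M(\nu)$. Conditioning on the length gives $H_M(\nu)\le\bar\ell\log2+\log(\ell^*+1)$. Therefore
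\begin{equation}\label{meanLength}
(\hh-\eta)M^d\le\bar\ell\log2\le(\hh+\eta)M^d .
\end{equation}

Call the translates of $Q_L$ by $L\ZZ^d$ {\bf cells}. For large $N$ let $Q=Q_{NL}$, of volume $|Q|$. Let $W$ be the list of the words of $\gL$ in the blocks of $Q$. Let $Z$ consist of the frame of $\gL$ in $Q$ and the lengths of these words. Then $H(Z)\le\eta|Q|$, and $(Z,W)$ determines the shape of $\gL\cap Q$.

Given $Z$, the variable $W$ is a string of signs of known length. Let $\Delta$ be the entropy deficiency of its conditional law. Since $H_{NL}(\nu)\ge\hh|Q|-\kappa\log(NL)$, for large $N$ we have
\begin{equation}\label{deficiency}
\Ex\Delta\le(\hh+\eta)|Q|-H_{NL}(\nu)+H(Z)\le3\eta|Q| .
\end{equation}

\smallskip
\emph{Step 2: biasing.} In each cell $c$ divide the blocks into $K$ teams, by assigning each block in turn to the first team whose words have least total length so far. Concatenate the words of each team. If the cell has $S_c$ letters in all, the shortest of the $K$ strings has length $b_c\ge S_c/K-\ell^*$. Let $\Phi_c$ be the sum, over $s\le b_c$, of the product of the $s$th letters of the $K$ strings. It is the same function of the words in every cell.

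Put $\Phi=\sum_c\Phi_c$ and $b=\sum_cb_c$. By \eqref{meanLength},
\begin{equation}\label{tuples}
\Ex b\ge(\hh/K-2\eta)|Q| .
\end{equation}

For each value of $Z$ apply Lemma~\ref{bias} to the conditional law of $W$, the $j$th factor consisting of the letters of all the $j$th teams. We obtain a new list of words $W'$, with the same lengths, such that
\begin{equation}\label{biased}
\alpha\,\Ex\Phi(W')\ge\alpha^2\,\Ex b-3\eta|Q| .
\end{equation}
Any $n$ blocks involve at most $K-1$ of the factors. So, given $Z$, any $n$ words of $W'$ have the same joint law as the corresponding words of $W$.

\smallskip
\emph{Step 3: decoding.} For each frame fix one realization of it, with every anchor in its own block. Attach to each anchor the shape coded by the corresponding word of $W'$. This gives a random finite set $\Gamma$, each piece of which lies within distance $M$ of its block. The laws of single words and of pairs of words are unchanged. So the decoding makes sense, and $\Gamma\in X_D$ almost surely. The same procedure applied to $W$ gives a translate of $\gL\cap Q$.

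Let $\nu_N$ be the law of $\Gamma-t$, with $t$ independent and uniform in $Q$. Let $\nu'$ be a limit point of the $\nu_N$. It is a process on $X_D$.

For $f\in C_c(\E^j)$, $j\le n$, put $f^*(p_1,\dots,p_j)=\int_{\Rd}f(p_1-t,\dots,p_j-t)\,dt$. The $j$th moment of $\nu_N$ at $f$ is
\[
|Q|^{-1}\,\Ex\sum_{p\in\Gamma^j}f^*(p)+O(1/N).
\]
The same formula, with $\gL\cap Q$ in place of $\Gamma$, gives the moment of $\nu$. As $f^*$ is translation invariant, the sum splits into terms that each depend only on $Z$ and at most $n$ words. The two expectations therefore agree, and $\nu'\sim_n\nu$.

\smallskip
\emph{Step 4: the new entropy.} Let $V$ be the list of words of $W'$ in a uniformly chosen cell. Condition on their lengths and apply \eqref{gibbs2} with $\beta=\alpha$. Using \eqref{meanLength}, \eqref{tuples} and \eqref{biased}, we get
\begin{align*}
H(V)&\le R^d\log(\ell^*+1)+R^d\,\bar\ell\log2-N^{-d}\big(\alpha\,\Ex\Phi(W')-\alpha^2\,\Ex b/2\big)\\
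&\le L^d\big(\hh-\alpha^2\hh/2K+6\eta\big).
\end{align*}

Fix $J$. The set $(\Gamma-t)\cap Q_{JL}$ comes from an array of $(J+3)^d$ cells, in a fixed position relative to the cell containing $t$. Cells outside $Q$ count as empty. The words in any one of these cells have a law within $O(J/N)$ of that of $V$ in total variation. The frame of the array has entropy at most $(J+3)^d\eta L^d$, by Lemma~\ref{frames}.

The words and the frame determine, up to translation, the part of $\Gamma$ that comes from the array. This part has $O(J^d)$ points, and so only polynomially many intersections with boxes parallel to the axes. Thus, as $N\to\infty$,
\[
H_{JL}(\nu_N)\le(J+3)^dL^d\big(\hh-\alpha^2\hh/2K+7\eta\big)+O(\log J)+o(1).
\]

Since $D$ is locally finite, the shape of $\gL\cap Q_{JL}$ is locally constant on $X_D$ at every $\gL$ with no point on the boundary of $Q_{JL}$. By stationarity this includes $\nu'$-almost every $\gL$, so the bound passes to $\nu'$. Letting $J\to\infty$ gives $\hh(\nu')\le\hh-\alpha^2\hh/2K+7\eta$. It remains to take $\eta$ small enough. \qed

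\smallskip

{\sc Proof of Theorem \ref{entropy}:} Put $\nu_0=\mu$ and $n_0=2n$. Given $\nu_j$ and $n_j$, repeated use of Prop.~\ref{lower} yields a process $\nu_{j+1}\sim_{n_j}\nu_j$ on $X_D$, and an integer $M_j$, with $h_{M_j}(\nu_{j+1})<2^{-j}$. Choose $n_{j+1}>n_j$ larger than the number of points that can fit into $Q_{M_j}$. By inclusion--exclusion, the moments up to order $n_{j+1}$ determine the law of $\gL\cap Q_{M_j}$.

Let $\nu_\infty$ be a limit point of the $\nu_j$. Then $\nu_\infty\sim_{n_j}\nu_j$ for all $j$, so $h_{M_j}(\nu_\infty)<2^{-j}$. By Lemma~\ref{KS}, $h(\nu_\infty)=0$. Almost every ergodic component of $\nu_\infty$ therefore has entropy zero.

Let $F$ be a product of at most $n$ functions $N_f$. The mean and the variance of the average $M^{-d}\int_{Q_M}T_tF\,dt$ are determined by the moments up to order $2n$. So they are the same for $\nu_\infty$ as for $\mu$, and the variance tends to $0$ because $\mu$ is ergodic. Hence $\nu(F)=\mu(F)$ for almost every ergodic component $\nu$ of $\nu_\infty$. Countably many $F$ suffice to test $\sim_n$, so almost every component has the required properties. \qed

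\section{Examples}

\subsection{Thue--Morse}
Colour the integers by the Thue--Morse sequence. Whatever the weights, the diffraction misses all the non-integral dyadic eigenvalues, and with equal weights it is just the diffraction of $\ZZ$; see \cite[\S8]{DM}. The system has simple spectrum \cite{dJ}, and so does its suspension. After a generic modulation, even with equal weights, $\theta_\phi$ is therefore unitary. By Thm.~\ref{thinning} there is also a random subset of $\ZZ$, isomorphic to the Thue--Morse system, whose embedding is unitary. Its diffraction has both pure point and singular continuous parts.

\subsection{Coin tossing and Markov chains}
Colour the integers by an irreducible Markov chain of positive entropy. By Cor.~\ref{lattice}, for each $n$ some ergodic colouring of entropy zero has the same correlations up to order $n$. The closing remarks of \cite{DM} mention multi-step Markov processes that are determined by finitely many correlations. In positive entropy such uniqueness can thus hold only within a restricted class of processes. Yet after a generic modulation, however small, the diffraction alone determines the process up to inversion.

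\section{Final comments}

Every ergodic process has isomorphic copies, arbitrarily close to it, that are determined up to inversion by their diffraction. If the entropy is positive, none of its isomorphic copies that satisfy (PD) is determined by any finite number of correlations.

One case is left open. For a process satisfying (PD), we have shown that zero entropy is necessary for the existence of an isomorphic (PD) process determined by finitely many correlations. Apart from crystals, we have shown that simple spectrum is sufficient. We do not know whether zero entropy is sufficient.

\end{document}
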